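\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\|#1\|_{p,\mu}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Polynomial approximation beyond doubling weights:\\ matching direct and inverse theorems in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
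We find the exact class of measures $\mu$ on the sphere $\Sp^d$, $d\ge1$, for which polynomial approximation in $L_p(\mu)$, $0<p<\infty$, admits matching direct and inverse theorems at the classical scale $1/n$. For every measure in this class we construct moduli of smoothness of all orders and prove both theorems. They carry over to the interval, the ball and the simplex. The class does not depend on $p$. It is described by a Lipschitz condition on weighted pluricomplex Green functions, and it coincides with the class of measures satisfying Bernstein's inequality. It contains all doubling measures. It contains a regular weight $e^{-Q}$ with $Q\sim\dist(\cdot,Z)^{-\alpha}$ if and only if the set $Z$ is porous.
\end{abstract}

\section{Introduction}

The aim of this paper is to find all measures for which polynomial approximation obeys matching direct and inverse theorems of the classical kind, and to prove these theorems for each such measure. We work on the unit sphere $\Sp=\Sp^d\subset\R^{d+1}$, $d\ge1$. Algebraic approximation on the interval, the ball and the simplex is a special case.

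Let $\varrho$ be the geodesic distance, $B(x,\delta)$ the closed cap of radius $\delta$ about $x$, $dx$ the surface measure and $\nabla$ the tangential gradient. Let $\Pi_n$ be the space of complex polynomials of degree $\le n$ on $\Sp$. Throughout, $\mu\ne0$ is a finite positive Borel measure on $\Sp$, $0<p<\infty$, $s:=\min\{1,p\}$, and
\[
\nm{f}:=\Big(\int_\Sp|f|^p\,d\mu\Big)^{1/p},\qquad E_n(f):=\inf_{T\in\Pi_n}\nm{f-T},\qquad w_n(x):=n^d\mu(B(x,1/n)).
\]
A measure is doubling if $\mu(B(x,2\delta))\le C\mu(B(x,\delta))$ for all $x$ and $\delta$.

Doubling has been the standard hypothesis in this subject since the work of Mastroianni and Totik \cite{MT1,MT2}. For doubling weights in one variable they proved Bernstein's inequality
\begin{equation}\label{bern}
\nm{\nabla T}\le Cn\nm{T},\qquad T\in\Pi_n,\ n\in\N
\end{equation}
(see \cite{Er} for $p<1$), and approximation theorems in norms weighted by the averages $w_n$. Dai \cite{Dai1,Dai2} obtained analogous results on the sphere. For a fixed weight, Kopotun \cite{Ko} proved matching direct and inverse theorems when the weight is doubling, has finitely many zeros and singularities, and varies slowly away from them. He also asked what happens for general doubling weights.

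Doubling is not the natural limit, however. Many exponential weights on an interval have a theory of their own (see \cite{DT,Lu}). Totik asked which weights on the circle satisfy \eqref{bern}. In response, Bondarenko and Tikhonov \cite{BT} proved \eqref{bern} for a family of smooth weights with finitely many zeros, such as $\exp(-|\sin t|^{-\alpha})$, multiplied by doubling weights. They also gave a necessary condition for weights that are monotone on both sides of a zero. We know of no published description of the full range of either \eqref{bern} or the approximation theorems.

We give such a description in every dimension. We introduce a class of measures $\B$, defined without reference to $p$, and moduli $\omega_r$, $r\in\N$, such that for $\mu\in\B$ and large $n$,
\begin{align}
E_n(f)&\le C\,\omega_r(f,L/n),\label{dir}\\
\omega_r(f,1/n)^s&\le Cn^{-rs}\sum_{0\le k\le n}(k+1)^{rs-1}E_k(f)^s.\label{inv}
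\end{align}
The class cannot be enlarged. If any modulus that detects the gradient, as the usual first modulus does, satisfies \eqref{inv} with $r=1$, then $\mu\in\B$. Moreover, \eqref{bern} holds for one $p$ if and only if it holds for all $p$, if and only if $\mu\in\B$. The case $p=\infty$ is not considered.

For a nondoubling measure, $w_n$ can change by huge factors over a distance $1/n$, and polynomials of degree $n$ are negligible on parts of the sphere. We therefore replace $w_n$ by $e^{-V_n}$, where $V_n$ is the weighted extremal function of $w_n$ (for these functions see \cite{Kl} and \cite[Appendix B]{ST}). The set where the two weights are comparable takes the place of the Mhaskar--Rakhmanov--Saff interval. Polynomials are built by solving $\db$-equations. Here we use H\"ormander's estimate \cite{Ho,De}, the singular weights of H\"ormander and Bombieri, and a device of Berndtsson and Charpentier \cite{BC}. Measuring smoothness by $\db$ of an extension is an idea of Dyn'kin \cite{Dy}. An unweighted result in the spirit of our criterion is the recent theorem of Bia\l as-Cie\.z and Pierzcha\l a \cite{BP} that Markov's inequality is equivalent to H\"older continuity of the Green function; we do not use it.

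Section~\ref{class} defines the class $\B$ and gives examples, and Section~\ref{moduli} defines the moduli. Section~\ref{dbar} contains the $\db$-estimates, and Section~\ref{aux} the local results on which both theorems depend. We prove \eqref{dir} in Section~\ref{jack}, characterize \eqref{bern} in Section~\ref{mb}, and prove \eqref{inv} in Section~\ref{invsec}. Section~\ref{opt} shows that $\B$ is maximal and treats other domains. The examples are verified in Section~\ref{app}.

The parameters $n,m,N$ are real and, unless stated otherwise, large. Positive constants $c,C$ and the meaning of ``large'' may depend on $\mu$ and on fixed parameters such as $d,p,r,A$, but never on functions or points. We write $a\sim b$ if $ca\le b\le Ca$.

\section{The class $\B$}\label{class}

Polynomials on $\Sp$ extend uniquely to the complex manifold
\[
\X:=\{z\in\C^{d+1}: z\cdot z=1\},\qquad z\cdot\zeta:=\textstyle\sum_jz_j\zeta_j .
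\]
Each $z\in\X$ has the form $z=\hat z\cosh\tau+i\eta\sinh\tau$, where $\hat z,\eta\in\Sp$ are orthogonal and $\tau=\tau(z)\ge0$. For $x\in\Sp$ put
\[
\D(x,\delta):=\{z\in\X:|z-x|\le\delta\},\qquad T^*_\delta(x):=\max_{\D(x,\delta)}|T|,\qquad \psi_n(x,t):=(1+n\varrho(x,t))^{-1}.
\]
For small $\delta$, projection onto the complexified tangent plane gives almost isometric holomorphic coordinates on $\D(x,\delta)$ which take real points to real points. Cauchy and mean value estimates are applied in these coordinates.

The letter $W$ denotes a complex skew-symmetric matrix, so $e^W$ maps $\X$ onto itself. If $z,z'$ are close to each other and to $\Sp$, then $z'=e^Wz$ with $\|W\|\le C|z-z'|$. For arbitrary $z\in\X$ and $x\in\Sp$ we have $z=e^We^{W'}x$ with $\|W\|=\tau(z)$ and $\|W'\|=\varrho(\hat z,x)$. Also, $\tau(z)+\varrho(\hat z,x)\le C|z-x|$.

Let $\LL_n$ be the set of plurisubharmonic (psh) functions $u\not\equiv-\infty$ on $\X$ with $u(z)\le n\log|z|+O(1)$. Restricting $u\in\LL_n$ to a complexified great circle and using the Poisson integral in a half-plane, we get
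\begin{equation}\label{poisson}
u(z)\le\frac1\pi\int_\R\frac{\tau\,u(\hat z\cos t+\eta\sin t)}{t^2+\tau^2}\,dt+n\tau,\qquad \tau=\tau(z)>0.
\end{equation}
Call $u\in\LL_n$ \emph{admissible} (at level $n$) if $e^uw_n\le1$ on $\Sp$. The weighted extremal function and its \emph{contact set} are
\[
V_n(z):=\sup\{u(z):u\text{ is admissible}\},\qquad S_n:=\{x\in\Sp:e^{V_n(x)}w_n(x)\ge1/2\}.
\]
Thus $V_n\le-\log w_n$ on $\Sp$. The class $\B$ is defined by asking that this inequality persist at complex distance $1/n$.

\begin{definition}\label{def}
We write $\mu\in\B$ if there is a constant $K$ such that, for all large $n$,
\[
V_n(z)\le K-\log w_n(x),\qquad x\in\Sp,\ z\in\D(x,1/n).
\]
\end{definition}

Three elementary facts hold for any $\mu$. By Fubini's theorem, for $F\ge0$,
\begin{equation}\label{fub}
\int F\,d\mu\le C\int_\Sp\Big(\sup_{B(x,1/n)}F\Big)w_n(x)\,dx .
\end{equation}
If $N\ge n$, then $w_N\le(N/n)^dw_n$. Finally, covering a cap by $C(N/n)^d$ smaller ones, we see that
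\begin{equation}\label{heavy}
\text{each }B(x,1/n)\text{ contains a point }y\text{ with }w_N(y)\ge cw_n(x),\quad c=c(d).
\end{equation}

\begin{lemma}\label{prop}
Let $\mu\in\B$ and $N\ge n$. After enlarging $K$, the following hold.
\begin{enumerate}[\rm(i)]
\item For $x\in\Sp$ and $z\in\X$,
\[
|V_n(z)-V_n(x)|\le K\big(1+n\min\{|z-x|,\ \varrho(\hat z,x)+\tau(z)\}\big).
\]
The upper semicontinuous regularization $U_n$ of $V_n$ is in $\LL_n$, and $0\le U_n-V_n\le K$.
\item There is $C_1=C_1(d,K)$ such that, for $z\in\X$ and $\xi\in S_n$,
\[
-d\log(N/n)\le V_N(z)-V_n(z)\le C_1N\big(n^{-1}+|z-\xi|\big).
\]
\item For each $u\in\LL_n$ there is $\xi\in S_n$ such that $u-V_n\le u(\xi)-V_n(\xi)+1$ on $\X$.
\end{enumerate}
\end{lemma}

Conversely, the estimate in (i) clearly implies $\mu\in\B$. So $\mu\in\B$ means exactly that $V_n$ is Lipschitz, with constant $O(n)$, at scales larger than $1/n$.

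\begin{proof}
(i) If $u$ is admissible and $\|W\|\le c/n$, then $u\circ e^W-K$ is admissible. Hence $V_n(e^Wz)\le V_n(z)+K$ for all $z$. It follows that $U_n\le V_n+K$ and, by iteration, that $|V_n(e^Wz)-V_n(z)|\le C(1+n\|W\|)$ for all $W$. This gives the estimate. In particular $V_n$ is bounded on $\Sp$, and \eqref{poisson} shows that $U_n\in\LL_n$.

(ii) If $u$ is admissible at level $n$, then $u-d\log(N/n)$ is admissible at level $N$. This is the left inequality. By \eqref{heavy}, some $y\in B(\xi,1/n)$ has $V_N(y)\le-\log w_N(y)\le V_n(\xi)+C$. The right inequality now follows from (i).

(iii) Let $H:=\sup_\Sp e^uw_n$. Then $H>0$, since otherwise $u+a$ would be admissible for every constant $a$. We have $u-\log H\le V_n$. Choose $\xi$ with $e^{u(\xi)}w_n(\xi)\ge H/2$. Then $\xi\in S_n$, and $\log H\le u(\xi)+\log w_n(\xi)+1\le u(\xi)-V_n(\xi)+1$.
\end{proof}

A closed set $Z\subset\Sp$ is \emph{porous} if there is $c>0$ such that every cap of radius $\delta\le1$ contains a point at distance at least $c\delta$ from $Z$. The next theorem is proved in Section~\ref{app}.

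\begin{theorem}\label{ex}
Let $\lambda$ be a doubling measure on $\Sp$.
\begin{enumerate}[\rm(a)]
\item We have $\lambda\in\B$, and the contact sets of $\lambda$ satisfy $\dist(x,S_n)\le C/n$ for all $x$.
\item Let $\emptyset\ne Z\subsetneq\Sp$ be closed, $\Delta:=\dist(\cdot,Z)$ and $\alpha>0$. Let $Q\in C^2(\Sp\setminus Z)$ satisfy
\[
Q\sim\Delta^{-\alpha},\qquad |\nabla Q|\le C\Delta^{-\alpha-1},\qquad|\nabla^2Q|\le C\Delta^{-\alpha-2},
\]
and put $Q:=\infty$ on $Z$. Then $e^{-Q}d\lambda\in\B$ if and only if $Z$ is porous.
\end{enumerate}
\end{theorem}

Such a function $Q$ exists for every $Z$; take a power of the regularized distance. Thus a weight in $\B$ may vanish to infinite order on a hypersurface or on a Cantor set. On the other hand, the countable set $\{0,1,1/2,1/3,\dots\}$ on the circle is excluded.

\section{Moduli of smoothness}\label{moduli}

Let $\mu\in\B$ and $A\ge1$. Put
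\[
\delta_n(x):=\frac1n+\dist(x,S_n),\qquad \rho_n(x):=\max_{t\in\Sp}\Big(A\delta_n(t)-\frac{\varrho(x,t)}4\Big).
\]
Thus $\rho_n$ is the least $\frac14$-Lipschitz majorant of $A\delta_n$. Choose any maximal set $\{x_j\}$ such that $\varrho(x_i,x_j)\ge\frac18\min\{\rho_n(x_i),\rho_n(x_j)\}$ for $i\ne j$, and let $B_j:=B(x_j,\rho_n(x_j))$. The Lipschitz property has two immediate consequences. Each point lies in at most $C(d)$ of the caps $B_j$, and each cap $B(x,\rho_n(x)/2)$ is contained in some $B_j$.

The \emph{modulus of smoothness} of order $r\in\N$ is
\begin{equation}\label{mod}
\omega_r(f,1/n):=\Big(\sum_j\ \inf_{P\in\Pi_{r-1}}\int_{B_j}|f-P|^p\,d\mu\Big)^{1/p}.
\end{equation}
The caps do not depend on $f$, $p$ or $r$. For doubling measures all of them have radius $\sim1/n$, by Theorem~\ref{ex}(a). In general, large caps cover the gaps of $S_n$. They correspond to the best approximation terms that complete the main part moduli in \cite{DT,Ko}. We use local approximation rather than differences because translations need not act on $L_p(\mu)$.

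Clearly $\omega_r(\cdot,1/n)^s$ is subadditive, vanishes on constants, and satisfies
\begin{equation}\label{bdd}
\omega_r(f,1/n)\le C\nm f .
\end{equation}

\section{Polynomials with prescribed growth}\label{dbar}

Let $\beta$ be the Euclidean K\"ahler form on $\X$, and let $\nu$ be $|z|^{-2}$ times the Euclidean volume of $\X$. Up to constant factors,
\[
d\nu=(\sinh2\tau)^{d-1}\,d\tau\,d\eta\,d\hat z=|\Theta|^2,
\]
where $\Theta$ is the residue of $dz/(z\cdot z-1)$, a holomorphic $d$-form without zeros. The theorem of H\"ormander and Demailly \cite{De}, applied to $\Theta\wedge g$ on the Stein manifold $\X$, reads as follows. \emph{Let $\phi$ be psh with $i\partial\db\phi\ge\gamma\beta$, where $\gamma>0$ is continuous. If $g$ is a $\db$-closed $(0,1)$-form, then $\db v=g$ has a solution with}
\begin{equation}\label{hor}
\int_\X|v|^2e^{-\phi}\,d\nu\le C(d)\int_\X\gamma^{-1}|g|^2e^{-\phi}\,d\nu,
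\end{equation}
\emph{provided the right side is finite.}

We also use that a holomorphic function $F$ on $\X$ with $\int|F|^2|z|^{-2m}d\nu<\infty$ belongs to $\Pi_m$. Indeed, each spherical harmonic component $F_k$ of $F$ is a weighted average of rotations of $F$, so it satisfies the same condition. A nonzero homogeneous harmonic polynomial is not divisible by $z\cdot z$, and so it does not vanish identically on the cone $z\cdot z=0$. Hence, if $F_k\neq0$, then $|F_k|\ge c|z|^k$ on a fixed proportion of each distant level set of $\tau$. This forces $k\le m$.

Let $G$ be the Green function of $\C\setminus[-2,2]$ with pole at infinity, so that $G(2\cos\zeta)=|\im\zeta|$. Then $Y(z):=\max_jG(z_j)$ belongs to $\LL_1$, and $Y\sim\tau$ on $\X$. Put
\[
\chi(t):=\int_0^t\arctan y\,dy,\qquad\Phi_n(z):=\sum_j\chi(nG(z_j)),\qquad\gamma_n(z):=\big(n^{-1}+\tau(z)\big)^{-2}|z|^{-2}.
\]
The function $\chi(nG(\zeta))$ is subharmonic, and its Laplacian is $(n^{-2}+G^2)^{-1}|4-\zeta^2|^{-1}$ for $\zeta\ne\pm2$. Therefore
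\begin{equation}\label{Phi}
i\partial\db\Phi_n\ge c\gamma_n\beta,\qquad cn\tau-C\le\Phi_n\le Cn\tau\quad\text{on }\X.
\end{equation}
For $x\in\Sp$ consider the bounded function
\[
\sigma_x(z):=\log\frac{1+|z-x|^2}{1+n^2|z-x|^2}.
\]
Both $|\db\sigma_x|^2$ and $|\partial\db\sigma_x|$ are at most $C(1+|z-x|^2)^{-1}(n^{-2}+|z-x|^2)^{-1}\le C\gamma_n$.

\begin{lemma}\label{agmon}
Let $M\in\R$, $b\ge b_0(d,M)$, and $\phi=\phi_0+b\Phi_n$ with $\phi_0$ psh. Let $g$ be a smooth $\db$-closed $(0,1)$-form with $\int\gamma_n^{-1}|g|^2e^{-\phi}d\nu<\infty$. Then $\db v=g$ has a smooth solution such that, for all $x\in\Sp$,
\[
\int|v|^2e^{M\sigma_x-\phi}\,d\nu\le\int\gamma_n^{-1}|g|^2e^{M\sigma_x-\phi}\,d\nu .
\]
\end{lemma}

\begin{proof}
We argue as in \cite{BC}. Let $v$ be the solution of least norm in $L_2(e^{-\phi}d\nu)$. Then $ve^{M\sigma_x}$ is orthogonal to the holomorphic functions in $L_2(e^{-\phi-M\sigma_x}d\nu)$. It is therefore the least solution in that space for the data $e^{M\sigma_x}(g+Mv\db\sigma_x)$. For large $b$ we have $i\partial\db(\phi+M\sigma_x)\ge cb\gamma_n\beta$, and \eqref{hor} gives
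\[
\int|v|^2e^{M\sigma_x-\phi}d\nu\le\frac Cb\int\big(\gamma_n^{-1}|g|^2+M^2|v|^2\big)e^{M\sigma_x-\phi}d\nu .
\]
The left side is finite, so the last term can be absorbed when $b$ is large.
\end{proof}

\begin{lemma}\label{peak}
For $M>0$ there are $L$ and $C$, depending only on $d,p,M$, with the following property. If $u\in\LL_n$, $x\in\Sp$, $z_0\in\D(x,10/n)$ and $u(z_0)>-\infty$, then there is $R\in\Pi_{Ln}$ with $R(z_0)=1$ and
\[
|R(t)|^p\le C\psi_n(x,t)^M\exp\Big(\sup_{\D(t,3/n)}u-u(z_0)\Big),\qquad t\in\Sp.
\]
\end{lemma}

\begin{proof}
Assume $u(z_0)=0$, and let $u_1(z):=\sup_{\|W\|\le1/n}u(e^Wz)$. Then $u_1\in\LL_n$, and $u_1\ge0$ on a ball of radius $c/n$ about $z_0$. Let $\vartheta$ be a smooth cutoff supported in this ball, equal to $1$ on the ball of half the radius, with $|\db\vartheta|\le Cn$. Apply Lemma~\ref{agmon} with
\[
g=\db\vartheta,\qquad\phi_0=\frac2pu_1+d\log(n^2|z-z_0|^2),
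\]
and with exponent $-M_1$, where $M_1:=d+M/p$. On the support of $g$ we have $\gamma_n^{-1}|g|^2\le C$, $\phi\ge-C$ and $|\sigma_x|\le C$. Hence $\int|v|^2e^{-M_1\sigma_x-\phi}d\nu\le Cn^{-2d}$.

The function $R:=\vartheta-v$ is holomorphic. Since $|z-z_0|^{-2d}$ is not integrable, $v(z_0)=0$, and so $R(z_0)=1$. Since $\phi\le Cn\log|z|+O(1)$, we have $R\in\Pi_{Ln}$.

On $\D(t,1/n)$ we have $u_1\le\sup_{\D(t,3/n)}u$, $\Phi_n\le C$ and $e^{\sigma_x}\sim\psi_n(x,t)^2$. Thus the mean of $|v|^2$ over $\D(t,1/n)$ is at most
\[
C\psi_n(x,t)^{2M/p}\exp\Big(\frac2p\sup_{\D(t,3/n)}u\Big).
\]
The same bound holds for $\vartheta$, because $u_1\ge0$ on its support. The mean value inequality for $R$ completes the proof.
\end{proof}

\section{Auxiliary lemmas on the contact sets}\label{aux}

The first lemma turns a local psh function into a global one.

\begin{lemma}\label{glue}
There is $c_0=c_0(d)\in(0,1)$ with the following property. Let $x\in\Sp$, $0<\rho\le2$, $m>0$ and $v\in\LL_k$. Let $\phi$ be psh near $\D:=\D(x,\rho)$, with $\phi\le v+c_0m\rho$ on $\D$. Then there is $\widetilde\phi\in\LL_{k+m}$ such that
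\[
\widetilde\phi=v\ \text{ on }\Sp\setminus\D,\qquad\widetilde\phi\le\max\{\phi,v\}\ \text{ on }\Sp\cap\D,\qquad
\widetilde\phi(z)\ge\phi(z)-\frac{c_0m}\rho|z-x|^2\ \text{ if }|z-x|<\rho .
\]
\end{lemma}

\begin{proof}
Choose $c_0$ so that $2c_0|\im z|\le Y(z)$ for $z\in\X$, $|z|\le3$. The function
\[
\phi_1(z):=\phi(z)-\frac{c_0m}\rho\re[(z-x)\cdot(z-x)]=\phi(z)-\frac{c_0m}\rho\big(|z-x|^2-2|\im z|^2\big)
\]
is psh. For $|z-x|=\rho$ we have $\phi_1\le v+2c_0m|\im z|\le v+mY$. Put $\widetilde\phi:=\max\{\phi_1,v+mY\}$ for $|z-x|<\rho$, and $\widetilde\phi:=v+mY$ elsewhere.
\end{proof}

In the rest of this section $\mu\in\B$. The next lemma says that, near a contact point, $\mu$ cannot concentrate on the zero set of an analytic function.

\begin{lemma}\label{spread}
There is $A_0=A_0(d,K)\ge2$ with the following property. Let $\xi\in S_n$ and $H\ge2$. Let $h$ be holomorphic near $\D(\xi,2A_0/n)$, with $|h|\le H$ on this set, and suppose that $|h(z_0)|=1$ for some $z_0\in\D(\xi,1/n)$. Then
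\[
n^d\int_{B(\xi,2A_0/n)}|h|^p\,d\mu\ge c\,e^{-V_n(\xi)},\qquad c=c(d,K,p,H).
\]
\end{lemma}

\begin{proof}
Put $\Lambda:=2C_1+d+3$ and $A_0:=2(\Lambda+1)/c_0$. Let $N=Dn$, where $D\ge2$ is chosen below. Apply Lemma~\ref{glue} at $\xi$ with
\[
\rho=A_0/n,\qquad m=N/2,\qquad v=-\Lambda D,\qquad\phi=D\frac{\log|h|}{\log H}\le D .
\]
We get $\widetilde\phi\in\LL_{N/2}$ with $\widetilde\phi(z_0)\ge-D$. Let $u$ be admissible at level $n$, with $u(z_0)\ge V_n(z_0)-1$. Lemma~\ref{prop}(iii), applied to $u+\widetilde\phi\in\LL_N$, gives $t\in S_N$ with
\[
\widetilde\phi(t)\ge\widetilde\phi(z_0)+[u(z_0)-V_N(z_0)]-[u(t)-V_N(t)]-1 .
\]
By Lemma~\ref{prop}(ii), the right side is at least $-D-1-2C_1D-d\log D-1>-\Lambda D$. Hence $t\in\D(\xi,A_0/n)$ and $\phi(t)>-\Lambda D$, that is, $|h(t)|>H^{-\Lambda}$.

This bound does not depend on $D$. By Cauchy's estimate we may therefore choose $D=D(d,K,H)$ so large that $|h|\ge H^{-\Lambda}/2$ on $B(t,1/N)\subset B(\xi,2A_0/n)$. Finally, $w_N(t)\ge e^{-V_N(t)}/2\ge ce^{-V_n(\xi)}$ by Lemma~\ref{prop}(i) and (ii).
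\end{proof}

The following lemma attaches to each point a nearby contact point which carries at least as much weight.

\begin{lemma}\label{anchor}
There is $A_1=A_1(d,K)$ with the following property. For every $M>0$ there is $D\ge2$ such that, with $N=Dn$, each $x\in\Sp$ has a point $\xi\in S_N$ satisfying
\[
|x-\xi|\le A_1\delta_n(x),\qquad e^{-V_N(x)}\le C\psi_n(x,\xi)^Me^{-V_N(\xi)} .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{peak} with $u=0$ and $p=1$ gives $\Psi=\log|R|\in\LL_{Ln}$ such that $\Psi(x)=0$ and $\Psi\le C'+M\log\psi_n(x,\cdot)$ on $\Sp$. Put $\Lambda:=C_1+2$, $A_1:=4\Lambda/c_0$ and $\rho:=A_1\delta_n(x)$. Choose $D$ so that
\[
D\ge\max\{2L+2,\ 24K/c_0,\ C'+K+1+d\log D\}.
\]

If $\rho>2$, let $\widetilde\phi:=0$. Otherwise let
\[
v:=U_n-V_n(x)-3Kn\rho-\Lambda N\delta_n(x).
\]
On $\D(x,\rho)$ we have $|U_n-V_n(x)|\le3Kn\rho$, and so $0\le-v\le6Kn\rho+\Lambda N\delta_n(x)\le c_0N\rho/2$ there. Let $\widetilde\phi$ be given by Lemma~\ref{glue} with $\phi=0$ and $m=N/2$.

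In both cases $\widetilde\phi+\Psi\in\LL_N$, $\widetilde\phi(x)\ge0$, and $\widetilde\phi\le0$ on $\Sp\cap\D(x,\rho)$. By Lemma~\ref{prop}(iii) there is $\xi\in S_N$ with
\[
-V_N(x)\le\widetilde\phi(\xi)+\Psi(\xi)-V_N(\xi)+1 .
\]
If $|x-\xi|\le\rho$, this is the assertion. If not, then $\widetilde\phi(\xi)=v(\xi)$. Lemma~\ref{prop}(ii) and the inequality $N\delta_n(x)\ge D$ now give
\[
\Lambda N\delta_n(x)\le V_N(x)-V_n(x)+C'+K+1+d\log D\le(C_1+1)N\delta_n(x),
\]
which is impossible.
\end{proof}

The last lemma shows that the gaps of $S_n$ shrink geometrically.

\begin{lemma}\label{gap}
There are $\kappa\in(0,1)$ and $C_2$, depending only on $d$ and $K$, such that the following hold for $x\in\Sp$ and $\ell:=\dist(x,S_n)$.
\begin{enumerate}[\rm(i)]
\item If $m\le n/2$, then $V_n-V_m\ge\kappa n\ell-C_2\log(n/m)$ on $B(x,(1+\kappa)\ell)$.
\item If $n\ell>C_2$, then $\dist(x,S_{n/2})\ge(1+\kappa)\ell$.
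\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $0<\ell<\pi$. The case $\ell=0$ follows from Lemma~\ref{prop}(ii), and the case $\ell=\pi$ by passing to a limit. Let $\Gamma(z)$ be the Green function of $\C\setminus[-1,\cos\ell]$ evaluated at $x\cdot z$. Then $\Gamma\in\LL_1$ and $\Gamma=0$ on $S_n$. If $t\in\Sp$ and $\varrho:=\varrho(x,t)<\ell$, then
\[
\cosh\frac{\Gamma(t)}2=\frac{\cos(\varrho/2)}{\cos(\ell/2)}\ge e^{(\ell^2-\varrho^2)/8},
\qquad\text{and so}\qquad\Gamma(t)\ge\sqrt{\ell^2-\varrho^2}.
\]
Apply Lemma~\ref{prop}(iii) to $u+n\Gamma/2$, where $u$ is admissible at level $m$. Using Lemma~\ref{prop}(ii) and taking the supremum over $u$, we obtain $V_m+n\Gamma/2\le V_n+d\log(n/m)+1$.

On $B(x,(1-\kappa)\ell)$ we have $\Gamma\ge\sqrt\kappa\,\ell$. Every point of $B(x,(1+\kappa)\ell)$ is within $2\kappa\ell$ of that cap. By Lemma~\ref{prop}(i),
\[
V_n-V_m\ge(\sqrt\kappa/2-4K\kappa)n\ell-C\log(n/m)\quad\text{on }B(x,(1+\kappa)\ell).
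\]
This proves (i) if $\kappa$ is small. On $S_{n/2}$ we have $V_n-V_{n/2}\le2C_1$, so (ii) follows from (i) after enlarging $C_2$.
\end{proof}

\section{Jackson type estimate}\label{jack}

From now on the parameter in \eqref{mod} is fixed and satisfies $A\ge8+20(A_0+A_1)$.

\begin{theorem}\label{jackson}
Let $\mu\in\B$, $0<p<\infty$ and $r\in\N$. There are $L$ and $C$ such that, for all large $n$ and all $f\in L_p(\mu)$, some $T\in\Pi_{Ln}$ satisfies
\[
\nm{f-T}\le C\omega_r(f,1/n).
\]
If $r=1$, then also $\nm{\nabla T}\le Cn\,\omega_1(f,1/n)$. In particular, \eqref{dir} holds.
\end{theorem}

\begin{proof}
We first note that, for $P\in\Pi_{r-1}$, $x\in\Sp$, $0<\delta\le1$ and $z\in\X$,
\begin{equation}\label{growth}
|P(z)|\le C(1+|z-x|/\delta)^{4r}P^*_\delta(x).
\end{equation}
For real $z$, trigonometric Lagrange interpolation on the great circle through $x$ and $z$ gives this with exponent $2r$. Interpolating once more, on the great circle through $\hat z$ in the direction $\eta$, gives the general case.

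Write $\omega:=\omega_r(f,1/n)$, and let $q_j\in\Pi_{r-1}$ attain the infimum for $B_j$ in \eqref{mod}. Below, $a$ and $a'$ run over a maximal $1/n$-separated subset of $\Sp$, and we call them neighbors if $\varrho(a,a')\le4/n$. Choose $j(a)$ with $B(a,\rho_n(a)/2)\subset B_{j(a)}$, and put $P_a:=q_{j(a)}$. Let $N=Dn$ be given by Lemma~\ref{anchor} with exponent $4rp+d+1$, and define
\[
\e_a:=e^{-V_N(a)/p}\max\big\{(P_a-P_{a'})^*_{1/n}(a):a'\text{ is a neighbor of }a\big\}.
\]

\emph{Step 1. We show that}
\begin{equation}\label{jumps}
\sum_a\e_a^p\le Cn^d\omega^p .
\end{equation}
Let $a,a'$ be neighbors and $P:=P_a-P_{a'}$. Let $\xi\in S_N$ be the point attached to $a$ by Lemma~\ref{anchor}. Since $\delta_n(a)\le5\delta_n(a')$, the choice of $A$ ensures that
\[
B':=B(\xi,2A_0/N)\subset B_{j(a)}\cap B_{j(a')} .
\]
By \eqref{growth}, Lemma~\ref{spread} applies at level $N$ to $P/P^*_{1/N}(\xi)$. Using \eqref{growth} once more, we get
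\[
P^*_{1/n}(a)^pe^{-V_N(a)}\le C\psi_n(a,\xi)^{d+1}P^*_{1/N}(\xi)^pe^{-V_N(\xi)}\le Cn^d\int_{B'}|P(t)|^p\psi_n(a,t)^{d+1}d\mu(t).
\]
Now $|P|^p\le C(|f-P_a|^p+|f-P_{a'}|^p)$ and $\sum_a\psi_n(a,t)^{d+1}\le C$. Summation gives \eqref{jumps}.

\emph{Step 2. Construction of $T$.} Let $\{\vartheta_a\}$ be a smooth partition of unity on $\Sp$, with $\vartheta_a$ supported in $B(a,2/n)$ and $|\nabla\vartheta_a|\le Cn$. Put
\[
F(z):=\sum_a\vartheta_a(\hat z)P_a(z),\qquad z\in\X .
\]
This function is smooth, since $\hat z=\re z/|\re z|$ and $|\re z|\ge1$. Suppose that $\hat z\in B(a,2/n)$. Then $1+n|z-a|\le3e^{n\tau}$, and \eqref{growth} gives
\begin{equation}\label{Fest}
|F(z)-P_a(z)|+n^{-1}|\db F(z)|\le C\e_ae^{V_N(a)/p}e^{Cn\tau}.
\end{equation}
For the same $z$ and every $x\in\Sp$,
\[
\gamma_n(z)^{-1}\le Cn^{-2}e^{Cn\tau},\quad e^{\sigma_x(z)}\le C\psi_n(a,x)^2e^{Cn\tau},\quad U_N(z)\ge V_N(a)-C(1+n\tau).
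\]
Apply Lemma~\ref{agmon} with $g=\db F$, $\phi_0=2U_N/p$ and $M=d+(d+1)/p$. By \eqref{Phi}, we can fix $b$ so large that the product of $e^{-b\Phi_n}$ and all the factors $e^{Cn\tau}$ above is at most $Ce^{-2dn\tau}$. The $\nu$-integral of $e^{-2dn\tau}$ over $\{\hat z\in B(a,2/n)\}$ is at most $Cn^{-2d}$. We obtain a solution of $\db v=\db F$ with
\begin{equation}\label{vest}
\int|v|^2e^{M\sigma_x-\phi}d\nu\le Cn^{-2d}\sum_a\e_a^2\psi_n(a,x)^{2M},\qquad x\in\Sp .
\end{equation}
The function $T:=F-v$ is holomorphic. Since $|F|=O(|z|^r)$ and $\phi\le Cn\log|z|+O(1)$, we have $T\in\Pi_{Ln}$.

\emph{Step 3. The error.} For $x\in\Sp$ let $a(x)$ be a nearest point of the separated set, chosen measurably. On $\D(x,1/(4n))$ we have $\hat z\in B(a(x),2/n)$, $\sigma_x\ge-C$ and $\phi\le2V_N(x)/p+C$. Apply the mean value and Cauchy inequalities on this set to the holomorphic function $T-P_{a(x)}=(F-P_{a(x)})-v$. By \eqref{Fest} and \eqref{vest},
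\begin{align*}
|(T-P_{a(x)})(x)|+n^{-1}|\nabla(T-P_{a(x)})(x)|&\le Ce^{V_N(x)/p}\Big(\sum_a\e_a^2\psi_n(a,x)^{2M}\Big)^{1/2}\\
&\le Ce^{V_N(x)/p}\max_a\e_a\psi_n(a,x)^{M-d}.
\end{align*}
The $p$th power of the right side is at most $Ce^{U_N(x)}\sum_a\e_a^p\psi_n(a,x)^{d+1}$. By \eqref{fub} at level $N$ and Lemma~\ref{prop}(i),
\[
\int e^{U_N(x)}\psi_n(a,x)^{d+1}d\mu(x)\le Cn^{-d}.
\]
Hence, by \eqref{jumps}, the left side has $L_p(\mu)$ quasinorm at most $C\omega$. Since $x\in B_{j(a(x))}$, we also have $\int|f(x)-P_{a(x)}(x)|^pd\mu(x)\le\omega^p$. This proves the first estimate. If $r=1$, then the $P_a$ are constants, and the second estimate follows as well.
\end{proof}

\section{Bernstein type theorems}\label{mb}

\begin{lemma}\label{maxl}
If $\mu\in\B$, then there is $L_0$ such that
\[
\int_\Sp T^*_{2/n}(x)^pe^{-U_n(x)}dx\le C\nm T^p,\qquad T\in\Pi_{n/L_0}.
\]
\end{lemma}

\begin{proof}
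Let $0\ne T\in\Pi_{n/p}$, so that $p\log|T|\in\LL_n$. By Lemma~\ref{prop}(iii) there is $\xi\in S_n$ with
\[
|T|^pe^{-V_n}\le e|T(\xi)|^pe^{-V_n(\xi)}\quad\text{on }\X .
\]
By Lemma~\ref{prop}(i), $T/T(\xi)$ is bounded on $\D(\xi,2A_0/n)$ by a constant. Lemma~\ref{spread} now gives
\begin{equation}\label{point}
\sup_\X|T|^pe^{-V_n}\le Cn^d\nm T^p,\qquad T\in\Pi_{n/p}.
\end{equation}

Next let $T\in\Pi_m$ with $m=n/L_0$, and let $z_0\in\D(x,2/n)$. Take $R\in\Pi_{Lm}$ from Lemma~\ref{peak} at level $m$, with $u=0$ and $M=d+1$. If $L_0\ge\max\{1,p(L+1)\}$, then \eqref{point} applies to $TR$. Therefore
\[
T^*_{2/n}(x)^pe^{-U_n(x)}\le Cn^d\int|T(t)|^p\psi_n(x,t)^{d+1}d\mu(t).
\]
It remains to integrate in $x$.
\end{proof}

\begin{theorem}\label{bernthm}
For a finite Borel measure $\mu\ne0$ on $\Sp^d$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\mu\in\B$.
\item Bernstein's inequality \eqref{bern} holds for every $0<p<\infty$.
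\item Bernstein's inequality \eqref{bern} holds for some $0<p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). On $B(x,1/n)$ we have $|\nabla T|\le CnT^*_{2/n}(x)$, and $w_n\le Ce^{-U_n}$. So \eqref{fub} and Lemma~\ref{maxl} give \eqref{bern} for large degrees, and hence for all degrees. The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). The operators $D_{ij}=x_i\partial_j-x_j\partial_i$ preserve $\Pi_n$, and $|D_{ij}T|\le|\nabla T|$ on $\Sp$. We have $T(e^Wx)=\sum_kD_W^kT(x)/k!$, where $D_W$ is a combination of the $D_{ij}$ with coefficients of modulus at most $\|W\|$. Iterating \eqref{bern} and summing the $s$th powers of the quasinorms, we obtain, for every $\Lambda>0$,
\begin{equation}\label{shift}
\Big\|\sup_{\|W\|\le\Lambda/n}|T\circ e^W|\Big\|_{p,\mu}\le C(\Lambda)\nm T,\qquad T\in\Pi_n .
\end{equation}

Let $u$ be admissible at level $n$, and put
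\[
H:=\sup\{u(z)+\log w_n(x):x\in\Sp,\ z\in\D(x,10/n)\}.
\]
This number is finite. We must bound it independently of $u$ and $n$, and we may assume that $H>0$.

Let $w_n(x)>0$. By \eqref{heavy}, some $y\in B(x,1/n)$ has $w_{2n}(y)\ge cw_n(x)$. Then $w_n\ge cw_n(x)$ on $B(y,1/(2n))$. Thus the psh function $u+\log w_n(x)$ is at most $C$ on this real cap, and at most $H$ on $\D(x,10/n)$. Real balls are not pluripolar. So the two constants theorem \cite[Section 4.5]{Kl}, applied in rescaled local coordinates, gives $\theta=\theta(d)<1$ such that
\begin{equation}\label{two}
u+\log w_n(x)\le C+\theta H\quad\text{on }\D(x,4/n).
\end{equation}

Choose $x_0$ and $z_0\in\D(x_0,10/n)$ with $u(z_0)+\log w_n(x_0)\ge H-1$. Let $R$ be the corresponding polynomial from Lemma~\ref{peak}, with $M=d+1$. By \eqref{two},
\[
|R(t)|^pw_n(x)\le C\psi_n(x_0,x)^{d+1}e^{\theta H-u(z_0)},\qquad t\in B(x,1/n).
\]
So \eqref{fub} yields $\nm R^p\le Cn^{-d}e^{\theta H-u(z_0)}$. On the other hand, $R(z_0)=1$, and $z_0$ is within $11/n$ of every point of $B(x_0,1/n)$. Hence \eqref{shift} gives $n^{-d}w_n(x_0)\le C\nm R^p$. Combining the two bounds, we get $H-1\le C+\theta H$. Thus $H\le C$, and $\mu\in\B$.
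\end{proof}

In particular, the weights treated in \cite{BT} for $p<\infty$ belong to $\B$, so \eqref{dir} and \eqref{inv} hold for them.

\section{Inverse theorem}\label{invsec}

\begin{lemma}\label{polymod}
If $\mu\in\B$, $1\le k\le n$ and $T\in\Pi_k$, then $\omega_r(T,1/n)\le C(k/n)^r\nm T$.
\end{lemma}

\begin{proof}
Write $\rho_j:=\rho_n(x_j)$. We first show that there are $\e\in(0,1)$ and $c>0$ such that, with $m=\e n$,
\begin{equation}\label{gain}
\min_{B_j}V_n\ge\max_{B_j}V_m+cn\rho_j-C\quad\text{for all }j .
\end{equation}
Let $t$ attain the maximum in the definition of $\rho_n(x_j)$. Then $\rho_j\le A\delta_n(t)$ and $B_j\subset B(t,5A\delta_n(t))$. Fix $l\in\N$ with $(1+\kappa)^l\ge10A$, put $n':=2^{-l}n$, and choose $\e$ with $\e\le2^{-l-1}$ and $2K\e\le\kappa2^{-l-1}$.

If $n\delta_n(t)\le2^lC_2+2$, then $n\rho_j\le C$, and \eqref{gain} follows from Lemma~\ref{prop}. Otherwise, $l$ applications of Lemma~\ref{gap}(ii) give $\dist(t,S_{n'})\ge5A\delta_n(t)$. By Lemma~\ref{gap}(i) and Lemma~\ref{prop}(ii),
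\[
V_n\ge V_{n'}-C\ge V_m+\kappa n'\rho_j-C\quad\text{on }B_j .
\]
The oscillation of $V_m$ on $B_j$ is at most $K+2Km\rho_j\le K+\kappa n'\rho_j/2$. This proves \eqref{gain}.

Cover $B_j$ by $C(n\rho_j)^d$ caps of radius $1/n$ centered in $B_j$. From \eqref{gain} we get
\begin{equation}\label{mass}
\mu(B_j)\le Cn^{-d}(n\rho_j)^de^{-cn\rho_j}\inf_{B_j}e^{-U_m}.
\end{equation}

We may assume that $k$ is larger than a fixed constant and, by \eqref{bdd}, that $k\le m/L_0$. There is $P\in\Pi_{r-1}$ with
\[
\max_{B_j}|T-P|\le C(k\rho_j)^r\max_{B_j}T^*_{1/k}.
\]
Indeed, if $k\rho_j\le1/8$, take the Taylor polynomial of $T$ in the local coordinates at $x_j$, which are linear functions on $\R^{d+1}$. Otherwise take $P=0$. Moreover,
\[
\max_{B_j}(T^*_{1/k})^p\le Cn^d\int_{B_j}(T^*_{2/k})^p\,dx .
\]
Since $(n\rho_j)^{rp+d}e^{-cn\rho_j}\le C$, the bound \eqref{mass} and the bounded overlap of the caps give
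\[
\omega_r(T,1/n)^p\le C(k/n)^{rp}\int_\Sp(T^*_{2/k})^pe^{-U_m}dx .
\]
The function $W\mapsto|T(e^Wx)|^p$ is psh. Hence $T^*_{2/k}(x)^p$ is at most a constant times its mean over a ball $\|W\|\le C/k$. For each such $W$, Lemma~\ref{maxl} and \eqref{shift} give
\[
\int_\Sp|T\circ e^W|^pe^{-U_m}dx\le C\nm{T\circ e^W}^p\le C\nm T^p .
\]
Averaging over $W$ completes the proof.
\end{proof}

\begin{theorem}\label{inverse}
Let $\mu\in\B$, $0<p<\infty$ and $r\in\N$. Then \eqref{inv} holds for all large $n$ and all $f\in L_p(\mu)$.
\end{theorem}

\begin{proof}
For $i\ge-1$ let $T_i\in\Pi_{2^i}$ be a best approximant of $f$; in particular, $T_{-1}$ is constant. Let $2^J\le n<2^{J+1}$. By \eqref{bdd} and Lemma~\ref{polymod},
\begin{align*}
\omega_r(f,1/n)^s&\le C\nm{f-T_J}^s+C\sum_{i=0}^J(2^i/n)^{rs}\nm{T_i-T_{i-1}}^s\\
&\le Cn^{-rs}\sum_{i=-1}^J2^{irs}E_{2^i}(f)^s .
\end{align*}
Since $E_k(f)$ is nonincreasing, this implies \eqref{inv}.
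\end{proof}

\begin{corollary}\label{rates}
Let $\mu\in\B$, $0<p<\infty$ and $0<\alpha<r$. Then $E_n(f)=O(n^{-\alpha})$ if and only if $\omega_r(f,t)=O(t^\alpha)$ as $t\to0$.
\end{corollary}

\section{Maximality of the class, and other domains}\label{opt}

For polynomials, the usual first modulus
\[
\Omega(T,t)=\sup\{\nm{T\circ e^W-T}:W\text{ real},\ \|W\|\le t\}
\]
satisfies, for any $\mu$,
\begin{equation}\label{norm}
\limsup_{n\to\infty}n\,\Omega(T,1/n)\ge c\nm{\nabla T},
\end{equation}
with $c>0$ independent of $T$. This property expresses that $\Omega$ measures smoothness at the scale $1/n$ everywhere. We impose no other requirement on a modulus.

\begin{theorem}\label{maximal}
Let $0<p<\infty$, and let $\mu\ne0$ be a finite Borel measure on $\Sp^d$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\mu\in\B$.
\item There is a functional $\Omega(f,t)$ which satisfies \eqref{norm} for all polynomials, and which satisfies \eqref{dir} and \eqref{inv} with $r=1$ in place of $\omega_1$.
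\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii), and let $T\in\Pi_m$, $m\in\N$. Then $E_k(T)=0$ for $k\ge m$, and $E_k(T)\le\nm T$ for all $k$. So \eqref{inv} gives $n\Omega(T,1/n)\le Cm\nm T$ for all large $n$. Now \eqref{norm} implies \eqref{bern}, and $\mu\in\B$ by Theorem~\ref{bernthm}.

Assume (i). By Theorems~\ref{jackson} and~\ref{inverse}, we only have to check \eqref{norm} for $\Omega=\omega_1$. Let $P$ be a polynomial, let $n$ be large, and let $T$ be the approximant of $P$ from Theorem~\ref{jackson}. By \eqref{bern},
\[
\nm{\nabla P}\le C\nm{\nabla T}+Cn\nm{P-T}\le Cn\,\omega_1(P,1/n).\qedhere
\]
\end{proof}

We turn to the ball and the simplex in $\R^d$; for $d=1$ both are intervals. Define $\pi$ on $\Sp^d$ by $\pi(x)=(x_1,\dots,x_d)$ for the ball, and by $\pi(x)=(x_1^2,\dots,x_d^2)$ for the simplex. In each case $\pi$ is the quotient map for a finite group of coordinate reflections. A measure $\mu_0$ on the domain is the image of a unique invariant measure $\mu$ on $\Sp^d$.

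Average approximants of $f\circ\pi$ over the group. This shows that the error of best approximation of $f$ in $L_p(\mu_0)$ by algebraic polynomials of degree $\le n$ is comparable to $E_n(f\circ\pi)$ for the ball, and to $E_{2n}(f\circ\pi)$ for the simplex. We obtain the following.

\begin{corollary}
Let $\mu_0$ be a measure on the interval, the ball or the simplex whose lift $\mu$ belongs to $\B$. Then \eqref{dir}, \eqref{inv} and Corollary~\ref{rates} hold for algebraic approximation in $L_p(\mu_0)$, $0<p<\infty$, with the modulus $\omega_r(f\circ\pi,t)$.
\end{corollary}

Every doubling weight on $[-1,1]$ lifts to a doubling weight on the circle \cite{MT1}, so this covers the situation asked about in \cite{Ko}. By Theorem~\ref{ex}(b), with $Z$ the equator, it also covers the weights $\exp(-(1-|x|^2)^{-\alpha})$, $\alpha>0$, on the ball in every dimension.

\section{Appendix: proof of Theorem~\ref{ex}}\label{app}

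Put $\lambda_n(x):=n^d\lambda(B(x,1/n))$. The doubling condition gives
\begin{equation}\label{doub}
|\log\lambda_n(x)-\log\lambda_n(t)|\le C\log(2+n\varrho(x,t)),\qquad|\log\lambda_n|\le C\log n .
\end{equation}

\emph{Sufficiency in {\rm(b)}.} Let $Z$ be porous and $d\mu=e^{-Q}d\lambda$. For a large constant $\Lambda$, define $a$ and $H$ by $H=a^{-\alpha}=8\Lambda na$. Then $a\to0$ and $H\to\infty$ as $n\to\infty$. Let $h$ be smooth and concave, with $h(t)=t$ for $t\le2$ and $h(t)=3$ for $t\ge4$. The function $q:=Hh(Q/H)$ is in $C^2(\Sp)$, and
\[
0\le q\le\min\{Q,3H\},\qquad|\nabla q|\le CH/a,\qquad|\nabla^2q|\le CH/a^2 .
\]
Put $F:=q-\log\lambda_n$. Since $H/a=8\Lambda n$, we have $w_n\le Ce^{-F}$ on $\Sp$. If $Q(x)\le H$, then $q=Q$ on $B(x,1/n)$, and so $w_n(x)\ge ce^{-F(x)}$.

Let $u$ be admissible and $M:=\sup_\Sp(u-F)$. Choose $x$ with $u(x)-F(x)\ge M-1$. We claim that $Q(x)\le H$.

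Put $y:=\Lambda a$, so that $ny=H/8$. On each complexified great circle through $x$, apply the mean value inequality on the circle of radius $y$, followed by \eqref{poisson}. Averaging over the directions $\eta$, we obtain
\[
u(x)\le\int u\,dm+ny .
\]
Here $m$ is the image of the probability measure $y^{-1}k(t/y)\,dt\,d\eta$ under $(t,\eta)\mapsto x\cos t+\eta\sin t$, and $k$ is a fixed probability density with $k(t)=O(t^{-2})$. By \eqref{doub} and the choice of $x$,
\begin{equation}\label{qx}
q(x)\le\int q\,dm+H/8+C\log H .
\end{equation}

The set $\{Q>H/4\}$ lies in $\{\Delta\le Ca\}$, with $C$ independent of $\Lambda$. By porosity, the proportion of a cap of radius $\delta\le1$ on which $\Delta\le\e\delta$ tends to $0$ with $\e$, uniformly over caps. After rescaling by $y$, the measure $m$ is, on bounded sets, dominated by a fixed integrable density. So we can fix $\Lambda$ such that $m\{Q>H/4\}\le1/12$ for all large $n$. Then $\int q\,dm\le H/2$, and \eqref{qx} gives $q(x)<H$. This proves the claim.

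Consequently $M\le1-\log w_n(x)-F(x)\le C$, that is, $u\le F+C$ on $\Sp$. Now let $x\in\Sp$ be arbitrary and $z\in\D(x,1/n)$. Let $q_0$ be the restriction of $q$ to the great circle in \eqref{poisson}. Its Poisson integral differs from $q(\hat z)$ by at most
\[
\tau\int_0^\infty\frac{|q_0(t)+q_0(-t)-2q_0(0)|}{t^2}\,dt\le C\tau H/a\le C .
\]
By \eqref{poisson} and \eqref{doub}, $u(z)\le F(\hat z)+C\le C-\log w_n(x)$. Thus $\mu\in\B$.

\emph{Proof of {\rm(a)}.} Here $w_n=\lambda_n$, so admissible functions satisfy $u\le-\log\lambda_n$. By \eqref{poisson} and \eqref{doub}, $\lambda\in\B$. Next take $R\in\Pi_n$ from Lemma~\ref{peak} at level $n/L$, with $u=0$, $p=1$, $z_0=x$ and a large $M$. By \eqref{doub}, $\log|R|-\log\lambda_n(x)-C$ is admissible. Hence $|V_n+\log\lambda_n|\le C$ on $\Sp$. It follows that $V_n-V_{n/2}\le C$ on $\Sp$, and Lemma~\ref{gap}(i) gives $\dist(x,S_n)\le C/n$.

\emph{Necessity in {\rm(b)}.} Let $e^{-Q}d\lambda\in\B$, and put $a_n:=n^{-1/(\alpha+1)}$. The main step is to show that $\Delta\ge ca_n$ on $S_n$.

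Let $\xi_0\in S_n$. By Lemma~\ref{gap}(ii) there are $\xi_j\in S_{2^jn}$ with $\varrho(\xi_j,\xi_{j+1})\le C_2/(2^jn)$. These points converge to a point $x$. By Lemma~\ref{prop}, $V_{2^jn}(\xi_j)\le V_n(\xi_0)+Cj$. Thus $w_{2^jn}(\xi_j)$ decays at most exponentially in $j$, which is impossible if $x\in Z$. Hence $\delta:=\Delta(x)>0$. Let $\zeta\in Z$ be a point nearest to $x$.

Fix a small $\theta>0$, then $D=2^l$ with $(1+\kappa)^l\theta>2$, and then a large $C_3$. Let $m=2^jn$, with $j\ge0$ minimal such that $m\delta\ge C_3$. Then $\varrho(\xi_j,x)\le\delta/2$, so $\dist(\zeta,S_m)<2\delta$. Applying Lemma~\ref{gap}(ii) $l$ times, we find that $\dist(\zeta,S_{Dm})\le\theta\delta$. Take $t\in S_{Dm}$ with $\varrho(t,\zeta)\le2\theta\delta$. By \eqref{doub},
\[
V_{Dm}(t)\ge c(3\theta\delta)^{-\alpha}-C\log(Dm),\qquad V_m(\xi_j)\le C\delta^{-\alpha}+C\log m ,
\]
with $c$ and $C$ independent of $\theta$. Lemma~\ref{prop} gives $V_{Dm}(t)\le V_m(\xi_j)+CDm\delta$. If $\theta$ is small enough, it follows that
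\[
\delta^{-\alpha}\le C(m\delta+\log m).
\]
If $j>0$, then $m\delta\le2C_3$, and this inequality fails for large $n$. So $m=n$ and $\delta\ge ca_n$. Since $\varrho(\xi_0,x)\le C/n$, we conclude that $\Delta\ge ca_n$ on $S_n$.

Therefore $V_n\le Ca_n^{-\alpha}=Cna_n$ on $S_n$, while $V_{n/2}\ge-C\log n$ on $\Sp$. Apply Lemma~\ref{gap}(i) at a point of $S_n$ almost nearest to an arbitrary $x\in\Sp$. This gives $\dist(x,S_n)\le Ca_n$. So every cap of radius $Ca_n$ contains a point at distance at least $ca_n$ from $Z$. As $a_n$ takes all small positive values, $Z$ is porous.\qed

\end{document}
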